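\documentclass[10pt,oneside]{amsart}
\usepackage[a4paper,width=15cm,bottom=4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\XX}{\mathbb X}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\cc}{\mathbf c}
\newcommand{\e}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ds}[1]{\langle #1\rangle}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Convex lattice polygonal lines with an arbitrary number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An asymptotic equivalent is obtained for the number of convex lattice polygonal lines with a given endpoint and $k$ vertices. It holds as $k\to\infty$, for every $k$ below the maximum and for every endpoint, however unbalanced. It leads to a necessary and sufficient condition for the limit shape to be a parabola.
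\end{abstract}

\maketitle

\section{Introduction}

In 1994, B\'ar\'any~\cite{Ba}, Vershik~\cite{Ve} and Sina\u\i~\cite{Si} found the exponential growth rate of the number of convex lattice polygonal lines from $(0,0)$ to $(n,n)$, and showed that most of these lines follow an arc of a parabola. Vershik asked what happens when the number $k$ of vertices is prescribed. By a theorem of Acketa and \v Zuni\'c~\cite{AZ}, in the tradition of Jarn\'\i k~\cite{Ja}, the largest possible $k$ is equivalent to $3\pi^{-2/3}n^{2/3}$. Bureaux and Enriquez~\cite{BE} answered the question and studied the number $p(n;k)$ of lines with $k$ vertices. Their results are as follows.
\begin{enumerate}[\quad\bfseries (a)]\itshape
\item The parabola remains the limit shape when $k\to\infty$.
\item There is an explicit equivalent of $\log p(n;k)$ when $k/n^{2/3}$ has a limit in $[0,3\pi^{-2/3})$.
\item If $k=o(n^{1/2}(\log n)^{-1/4})$, then $p(n;k)\sim\frac1{k!}\binom{n-1}{k-1}^2$.
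\end{enumerate}
Their main tool is a Gibbs measure which gives a weight $\lambda$ to each vertex. Their estimates require $\lambda$ to be bounded and the endpoint $(n_1,n_2)$ to satisfy $n_1\asymp n_2$. In particular, $k$ has to stay below a fixed fraction of its maximum. In that range, and for $k\gg\log n$, their local limit theorem also gives an implicit equivalent of $p(n;k)$.

Sharp enumeration results are known when $k$ is left free~\cite{BDJM,BE2}; see also~\cite{BZ} for the underlying local limit theorem and~\cite{BB} for zonotopes. The shape of convex lattice polygons with an extremal number of vertices was found by \v Zuni\'c~\cite{Zu} and by B\'ar\'any and Prodromou~\cite{BP}. Unbalanced endpoints were treated by Bureaux~\cite{Bu} for the related problem of bipartite partitions. For integer partitions, the analogue of \textbf{(c)} is due to Erd\H os and Lehner~\cite{EL}, and Szekeres~\cite{Sz} later gave a formula that is uniform in the number of parts. Our purpose is to take the same step for convex lines.

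\subsection{Main results}

A \emph{convex line} starts at the origin, and its edges are nonzero vectors of $\Z_+^2$ with strictly increasing slopes in $[0,\infty]$. The origin is not counted as a vertex, so there are as many vertices as edges. For $n=(n_1,n_2)$ with $n_1,n_2\ge1$, let $\Pi(n;k)$ be the set of convex lines with endpoint $n$ and $k$ vertices, and let $p(n;k)=|\Pi(n;k)|$. Erasing a vertex preserves convexity. Hence $p(n;k)>0$ exactly when $1\le k\le M(n)$, for some $M(n)\le\min(n_1,n_2)+1$. Put
\[
\vartheta(j)=\sqrt{2\pi j}\,\frac{j^je^{-j}}{j!},
\]
which tends to $1$ as $j\to\infty$. Our first result is Theorem~\ref{thm:count}.

\begin{theorem*}
As $k\to\infty$, uniformly over all endpoints $n$ such that $k<M(n)$,
\[
p(n;k)\sim\vartheta\bigl(\min(n_1,n_2)-k+1\bigr)\,\frac{e^{S}}{\sqrt{(2\pi)^3\Delta}},
\]
where $S$ is the minimum of the explicit convex function~\eqref{eq:F} and $\Delta$ is its Hessian determinant at the minimum.
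\end{theorem*}

The value $k=M(n)$ is not covered, and the formula cannot be extended to it in general. It is covered by the next statement, Theorem~\ref{thm:shape}, which gives the exact domain of validity of~\textbf{(a)}.

\begin{theorem*}
Consider any sequence of pairs $(n,k)$ with $1\le k\le M(n)$. A uniformly random element of $\Pi(n;k)$, rescaled to end at $(1,1)$, converges in probability to the arc $\sqrt y+\sqrt{1-x}=1$ for the Hausdorff distance if and only if
\[
k\to\infty\qquad\text{and}\qquad k=o\bigl(\min(n_1,n_2)\bigr).
\]
\end{theorem*}

On the diagonal, Theorem~\ref{thm:diag} makes the enumeration explicit. It replaces the logarithmic equivalent \textbf{(b)} by an equivalent of $p(n;k)$ itself, and it shows that the range in \textbf{(c)} is optimal. It also describes the approach to the maximum:
\[
\log p(n;k)\sim2\pi^{2/3}n^{1/3}\sqrt{M(n)-k}\qquad\text{if}\quad(\log\log\log n)^2\ll M(n)-k\ll n^{2/3}.
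\]

\subsection{Organization of the paper}

Section~\ref{sec:code} recalls the encoding of lines by multiplicities. Section~\ref{sec:count} proves the general formula. We keep the Gibbs measure of~\cite{BE}, but its parameters may now degenerate. For large $\lambda$, the randomness is confined to a strip of edge directions which may be only a few lattice steps wide. An entropy inequality shows that the strip cannot become thinner than this as long as $k<M(n)$, and a sieve argument then gives a local limit theorem. Section~\ref{sec:shape} deals with the limit shape, and section~\ref{sec:diag} with the diagonal.

We write $f\lesssim g$ for $f=O(g)$, and $c,C$ denote positive constants which may change from line to line. In sections~\ref{sec:count} and~\ref{sec:shape}, constants are absolute unless they refer to a particular sequence.

\section{Lines and multiplicities}\label{sec:code}

Let $\XX=\{x\in\Z_+^2:\gcd(x_1,x_2)=1\}$. Every nonzero $y\in\Z_+^2$ is a multiple of exactly one $x\in\XX$, its \emph{direction}. Following Jarn\'\i k, we identify a convex line with a finitely supported function $\omega\colon\XX\to\Z_+$: the edges are the nonzero vectors $\omega(x)x$, arranged by slope. The endpoint and the number of vertices form the vector
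\[
Y=(X_1,X_2,K)=\sum_{x\in\XX}Y_x,\qquad Y_x=\bigl(\omega(x)x,\one_{\omega(x)>0}\bigr).
\]
We call $\{y:y_1=m\}$ the $m$-th \emph{column}. At most one edge is vertical, and
\begin{equation}\label{eq:V}
X_1-K+1=\one_{\omega(0,1)=0}+\sum_{\text{edges }y,\ y_1\ge2}(y_1-1).
\end{equation}
A symmetric identity holds for $X_2$.

\section{A uniform combinatorial analysis}\label{sec:count}

For $a,b>0$ and $\lambda=e^\gamma>0$, set $z(y)=ay_1+by_2$ and
\begin{equation}\label{eq:F}
Z=\prod_{x\in\XX}\Bigl(1+\frac{\lambda}{e^{z(x)}-1}\Bigr),\qquad
F(a,b,\gamma)=\log Z+an_1+bn_2-\gamma k.
\end{equation}

\begin{theorem}\label{thm:count}
If $1\le k<M(n)$, then $F$ attains its minimum $S$ at a unique point. Let $\Delta$ be the Hessian determinant of $F$ at that point. As $k\to\infty$, uniformly in $n$,
\[
p(n;k)\sim\vartheta\bigl(\min(n_1,n_2)-k+1\bigr)\,\frac{e^{S}}{\sqrt{(2\pi)^3\Delta}}.
\]
\end{theorem}

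\begin{remark}
The condition $k<M(n)$ cannot be dropped. Let the edges of a line be all the $x\in\XX$ with $x_1+x_2\le\mu$, for some integer $\mu$. This line is the only element of $\Pi(n;M(n))$ for its endpoint $n$. For $k=M(n)$, the function $F$ is positive, and it tends to $0$ when $a=b\to\infty$ and $\gamma=(\mu+\frac12)a$. So it has no minimum.
\end{remark}

\subsection{The Gibbs measure and proof of Theorem~\ref{thm:count}}

As in~\cite{BE}, let $\PP(\omega)=Z^{-1}e^{-aX_1-bX_2}\lambda^K$. This is Sina\u\i's measure when $\lambda=1$. We denote by $\Gamma$ the covariance matrix of $Y$ and the associated quadratic form. The gradient of $F$ vanishes exactly when $\EE Y=(n,k)$, its Hessian determinant is $\det\Gamma$, and
\begin{equation}\label{eq:master}
p(n;k)=e^{F(a,b,\gamma)}\,\PP[Y=(n,k)].
\end{equation}
The variables $\omega(x)$ are independent, and $\omega(x)>0$ with probability $\nu(z(x))$, where $\nu(z)=\lambda/(e^z-1+\lambda)$. Given this event, $\omega(x)-1$ is geometric with ratio $e^{-z(x)}$. We shall often use the bounds
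\begin{equation}\label{eq:basic}
\PP[y\text{ is an edge}]\le\lambda e^{-z(y)},\qquad 1-\nu(z)\le\frac{e^z-1}\lambda,\qquad \nu(z)\le e^{\gamma-z}\ \text{ if }\gamma\ge0.
\end{equation}
Suppose that every line of an event $\mathcal E$ with $Y=v$ has a nonvertical edge whose deletion gives a line of $\mathcal E'$. Then
\begin{equation}\label{eq:delete}
\PP[Y=v,\ \mathcal E]\le\lambda e^{-a}\,\PP[\mathcal E'].
\end{equation}
Indeed, the deleted edge $y$ can be recovered from $v$, and deleting it divides the probability by $\lambda e^{-z(y)}\le\lambda e^{-a}$.

Exchanging the coordinates if necessary, we always assume $a\ge b$. With $\gamma_+=\max(\gamma,0)$, define
\begin{gather*}
L=1+\gamma_+,\qquad t=\max(2,\lfloor L/a\rfloor),\qquad L_m=\max(L,am),\qquad w_m=\lambda e^{-L_m},\\
h=L_1-a,\qquad N_1=\frac{tw_1}b,\qquad N_2=\frac{tw_t}b\le N_1,\qquad\kappa=(1+h)N_1.
\end{gather*}
Roughly speaking, the edges lie in $O(t)$ columns and there are about $\kappa$ of them. The number $N_1$ measures how many edges are uncertain, and $N_2$ does the same outside the first column. We distinguish cases in two ways.
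\begin{itemize}
\item The parameters are \emph{wide} if $2a\le L$. Then $L_m=L$ for $m\le t$, and $N_1=N_2$. Otherwise they are \emph{narrow}, and $t=2$, $L_2=2a>1$, $h<a$.
\item They are \emph{saturated} if $\lambda\ge1$ and $a\le L$. Then $w_1=1/e$. Otherwise they are \emph{dilute}, and $h\le1$, $\lambda e^{-a}\le ew_1$.
\end{itemize}
The parameters we need will satisfy, for two absolute constants $b_0,c_0>0$,
\begin{equation}\label{eq:H}\tag{H}
b\le\min(a,b_0),\qquad N_2\ge c_0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Lemma~\ref{lem:calib} below gives the minimum, and shows that~\eqref{eq:H} holds there and that $N_1\to\infty$. It is enough to treat sequences along which $N_2$ either tends to infinity or is bounded. In the first case, the lemma gives $\min(n_1,n_2)-k\to\infty$, and we apply~\eqref{eq:master} and Theorem~\ref{thm:llt}(i). In the second case the parameters are eventually narrow. The lemma then shows that $j=n_1-k+1$ is bounded, while $n_2-k\to\infty$. We may assume that $j$ is constant and apply Theorem~\ref{thm:llt}(ii).
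\end{proof}

\subsection{Estimates of the moments and of the characteristic function}

Summing column by column, we obtain for fixed $c>0$ and all $r\ge0$
\begin{equation}\label{eq:sum}
\sum_{y\in\Z_+^2}e^{-c|z(y)-r|}\lesssim\Bigl(1+\frac{1+r}a\Bigr)\Bigl(1+\frac1b\Bigr).
\end{equation}
Since $L_t\le2at$, the right-hand side is $O(t/b)$ when $b\le b_0$ and $r\le L_t$.

\begin{lemma}\label{lem:first}
If $b\le b_0$, then
\[
\sum_{x\in\XX,\ x_1\ge1}\nu(z(x))\,e^{(z(x)-L_1)_+/2}\lesssim\kappa .
\]
In particular $\EE K\lesssim1+\kappa$.
\end{lemma}

\begin{proof}
In the dilute case, \eqref{eq:basic} bounds the sum by $\lambda e^{-a}\sum_{y_1\ge1}e^{-(z(y)-a)/2}\lesssim N_1$. In the saturated case, $O(t(1+h)/b)$ terms have $z(x)\le L$, and the others contribute $O(t/b)$ by~\eqref{eq:basic} and~\eqref{eq:sum}.
\end{proof}

To $\xi\in\R^3$ we attach the affine function $\ell(y)=\xi_1y_1+\xi_2y_2+\xi_3$, so that $\xi\cdot Y$ is the sum of $\ell$ over the edges. Let $P_m=(m,(L_m-am)/b)$. We use the coordinates
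\[
A=\xi_2/b,\qquad B_1=\ell(P_1),\qquad B_2=\ell(P_t),
\]
and we put $\|\xi\|=|A|+|B_1|+|B_2|$ and $q(\xi)=N_1(A^2+B_1^2)+N_2B_2^2$. The Jacobian of this change of coordinates is $(t-1)/b$, hence
\begin{equation}\label{eq:J}
J:=\sqrt{\det q}\asymp N_1^2N_2^{1/2}/w_1 .
\end{equation}

\begin{lemma}\label{lem:moments}
Assume~\eqref{eq:H}. For $r\in\{2,3\}$,
\[
\sum_{x\in\XX}\EE\bigl|\xi\cdot(Y_x-\EE Y_x)\bigr|^r\lesssim N_1(|A|+|B_1|)^r+N_2|B_2|^r .
\]
Moreover $|\xi_3|\lesssim(1+h)\|\xi\|$.
\end{lemma}

\begin{proof}
Up to a constant factor, we may center each variable at any value we like.

\emph{Wide case.} Here $\ell(y)=A(z(y)-L)+B_1+(y_1-1)(B_2-B_1)/(t-1)$ and $y_1/t\le2z(y)/L$. Therefore
\[
|\ell(y)|\lesssim\|\xi\|(1+|z(y)-L|),\qquad|\ell(y)-\ell(0)|\lesssim\|\xi\|z(y).
\]
Taking $y=0$ gives the bound on $\xi_3$, since $L\le2h$. If $z(x)>\gamma_+$, we center at $0$. These $x$ contribute at most $\sum_{z(y)>\gamma_+}\lambda e^{-z(y)}|\ell(y)|^r\lesssim N_1\|\xi\|^r$. If $z=z(x)\le\gamma$, we center at $\ell(x)$ and obtain
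\[
(1-\nu(z))|\ell(x)|^r+\EE(\omega(x)-1)_+^r\,|\ell(x)-\ell(0)|^r\lesssim\|\xi\|^r\bigl(e^{-|z-L|/2}+e^{-z/2}\bigr).
\]
By~\eqref{eq:sum}, these terms add up to $O(\|\xi\|^rt/b)$. They occur only when $w_1=1/e$.

\emph{Narrow case.} Now $\xi_1=B_2-B_1+hA$ and $\xi_3=2B_1-B_2-2hA$. We treat three kinds of edges separately. If $y_1\ge2$, then $\ell(y)=B_2+(y_1-2)\xi_1+Aby_2$, so that
\begin{equation}\label{eq:far}
|\ell(y)|\lesssim\|\xi\|(1+z(y)-2a),\qquad\PP[y\text{ is an edge}]\le w_2e^{-(z(y)-2a)}.
\end{equation}
These edges contribute $O(N_2\|\xi\|^r)$.

In the first column, $\ell(x)=B_1+A(z-L_1)$ with $z=z(x)$, and
\[
\Var\one_{\omega(x)=1}\lesssim w_1e^{-|z-L_1|}.
\]
This follows from the first bound in~\eqref{eq:basic} if $z\ge L_1$ or $\lambda<1$. In the remaining case $L/2<z<L$, and $\PP[\omega(x)\ne1]\le e^{z-\gamma}+e^{-z}\lesssim e^{z-L}$. The terms $\ell(x)\one_{\omega(x)=1}$ thus contribute $O(N_1(|A|+|B_1|)^r)$.

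Finally, $(1+h)^3\,\PP[\omega(0,1)=0]\lesssim b/\min(1,\lambda)\lesssim1/N_1$. So the vertical edge contributes $O(|A|^r+\|\xi\|^r/N_1)$, which is admissible by~\eqref{eq:H}.
\end{proof}

For lower bounds we assume $b\le b_0$, fix a large constant $C_0$, and set
\begin{gather*}
W=\bigl\lceil C_0\bigl(b^{-1}+\log\log(100t)\bigr)\bigr\rceil\ge1000,\qquad\eta=e^{-bW},\\
\B_i=\bigl\{x\in\Z^2:1\le x_1\le t,\ \ ibW\le z(x)-L_{x_1}<(i+1)bW\bigr\}\qquad(i=0,1,2).
\end{gather*}
Each block $\B_i$ has $t$ columns of $W$ consecutive points. If $t<100$, then $\eta\asymp1$. The same holds in the dilute case, since $t\ge100$ then forces $b\le a\le1/t$. In the remaining case $N_2\gtrsim t$. So we always have
\begin{equation}\label{eq:eta}
\eta\gtrsim(\log(2+N_2))^{-C}.
\end{equation}
The number of nonprimitive points of a block is at most
\begin{equation}\label{eq:sieve}
\sum_{p\le t}\frac tp\Bigl(\frac Wp+1\Bigr)\le0.46\,tW,
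\end{equation}
where $p$ runs over the primes, because $\sum_pp^{-2}<0.453$ and $C_0$ is large. For $x\in\B_i\cap\XX$,
\begin{equation}\label{eq:block}
\PP[\omega(x)=0]\ge\tfrac12,\qquad\PP[\omega(x)=1]\ge\tfrac12\eta^{i+1}w_{x_1}.
\end{equation}
We use~\eqref{eq:sieve} when $t\ge100$. When $t<100$ we use only the first two columns, which contain $W$ and at least $W/3$ primitive points. In both cases, the mean number of edges with direction in $\B_i$ is $\gtrsim\eta^{i+1}N_1$. In the same way, counting edges with $y_1\ge2$ or $y_2\ge2$ in~\eqref{eq:V} and its analogue gives
\begin{equation}\label{eq:excess}
\EE(X_1-K+1)\gtrsim\eta N_2,\qquad\EE(X_2-K+1)\gtrsim\eta N_1.
\end{equation}

Let $\chi_x(\xi)=\EE e^{2i\pi\xi\cdot(Y_x-\EE Y_x)}$, $\chi=\prod_x\chi_x$ and $d(\xi)^2=\min_{m\in\Z^3}q(\xi+m)$. As in~\cite{BE}, the next estimate rests on the fact that more than half of the lattice points are primitive.

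\begin{lemma}\label{lem:char}
Assume~\eqref{eq:H}. For all $\xi\in\R^3$,
\[
\prod_{x\in\B_0\cap\XX}|\chi_x(\xi)|\le\exp\bigl(-c\eta\min(N_1,d(\xi)^2)\bigr).
\]
Consequently $\eta q\lesssim\Gamma\lesssim q$.
\end{lemma}

\begin{proof}
Let $\ds\cdot$ be the distance to the nearest integer. By~\eqref{eq:block},
\[
1-|\chi_x|^2\ge2\,\PP[\omega(x)=0]\,\PP[\omega(x)=1]\,(1-\cos2\pi\ell(x))\gtrsim\eta w_{x_1}\ds{\ell(x)}^2 .
\]
We are free to shift $\xi$ by integer vectors. We shall use the following fact, which is immediate by induction on $j$:
\begin{equation}\label{eq:mult}
\text{if }\ds{j\alpha}\le s<\tfrac14\text{ for }j=1,\dots,m,\text{ then }\ds\alpha\le s/m.
\end{equation}

Suppose that $t\ge100$, and put $\sigma^2=(tW)^{-1}\sum_{x\in\B_0\cap\XX}\ds{\ell(x)}^2$. The product is at most $e^{-c\eta N_1\sigma^2}$. So it suffices to show that $\|\xi\|\lesssim\sigma$ after a shift, when $\sigma<10^{-3}$. Let $u\in\Z^2$ satisfy $|u_1|\le t/100$ and $|z(u)|\le bW/100$. Then $|\B_0\cup(\B_0-u)|\le1.03\,tW$. By~\eqref{eq:sieve}, there are at least $0.05\,tW$ points $x$ such that $x$ and $x+u$ both lie in $\B_0\cap\XX$. Summing over these points gives
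\[
\ds{\xi_1u_1+\xi_2u_2}\le9\sigma .
\]
Take $u=(0,j)$ with $j\le W/100$. By~\eqref{eq:mult}, we can shift $\xi_2$ so that $|\xi_2|\le9\sigma/\lfloor W/100\rfloor$, whence $|A|\lesssim\sigma$. Next take $u=(j,-\lfloor ja/b\rfloor)$ with $j\le t/100$. With $\alpha=\xi_1-\xi_2a/b$ we get $\ds{j\alpha}\le18\sigma$, so we can shift $\xi_1$ to have $|\alpha|\lesssim\sigma/t$. Since $\ell(y)=B_1+\alpha(y_1-1)+A(z(y)-L)$, the function $\ell$ now varies by $O(\sigma)$ on $\B_0\cup\{P_1,P_t\}$. At some point of $\B_0$ we have $\ds{\ell(x)}\le2\sigma$. A shift of $\xi_3$ therefore gives $|B_1|+|B_2|\lesssim\sigma$.

Suppose that $t<100$. For $m=1,2$, let $W\sigma_m^2$ be the sum of $\ds{\ell(x)}^2$ over the primitive points of the $m$-th column of $\B_0$. The product is at most $\exp(-c(N_1\sigma_1^2+N_2\sigma_2^2))$, and we may assume $\sigma_1<10^{-3}$. Pairs of points in the first column give $\ds{j\xi_2}\le3\sigma_1$ for $j\le W/2$. Thus $|\xi_2|\lesssim\sigma_1/W$ after a shift, and $\ell$ varies by $O(\sigma_1)$ along each column of $\B_0$. Hence
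\[
|A|\lesssim\sigma_1,\qquad\ds{\ell(P_1)}\lesssim\sigma_1,\qquad\ds{\ell(P_2)}\lesssim\sigma_1+\sigma_2 .
\]
Shifts of $(\xi_1,\xi_3)$ add an arbitrary integer vector to $(\ell(P_1),\ell(P_2))$, and $P_t$ lies on the line $P_1P_2$. It follows that $d(\xi)^2\lesssim N_1\sigma_1^2+N_2\sigma_2^2$.

Letting $\xi\to0$ gives $\Gamma\gtrsim\eta q$. The upper bound on $\Gamma$ is Lemma~\ref{lem:moments}.
\end{proof}

\subsection{Calibration of the parameters}

\begin{lemma}\label{lem:calib}
Let $1\le k<M(n)$. Then $F$ has a unique minimum $S$, attained where $\EE Y=(n,k)$. If $k$ exceeds an absolute constant, the corresponding parameters satisfy~\eqref{eq:H}, and
\[
N_1\gtrsim\sqrt k,\qquad n_1-k+1\gtrsim\eta N_2,\qquad n_2-k+1\gtrsim\eta N_1 .
\]
Moreover, $S\lesssim N_1$ in the saturated case, and $n_1-k+1\lesssim N_2$ in the narrow case.
\end{lemma}

\begin{proof}
The function $F$ is strictly convex, because $\Gamma$ is nondegenerate. Bound $Z$ from below by the weight of the empty line, and then by the weight of a line of $\Pi(n;M(n))$. This gives
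\begin{equation}\label{eq:coercive}
F\ge an_1+bn_2-\gamma k,\qquad F\ge\gamma\,(M(n)-k).
\end{equation}
So $\gamma$, $a$ and $b$ are bounded on each sublevel set. As $Z\ge\lambda/(e^{\min(a,b)}-1)$, the sublevel sets are compact in $(0,\infty)^2\times\R$, and the minimum exists.

At the minimum, $S=\EE[-\log\PP(\omega)]$ is the sum of the entropies of the variables $\omega(x)$. Suppose $\gamma\ge0$, and write $z=z(x)$. The entropy of $\one_{\omega(x)>0}$ is $O(\min(\nu,1-\nu)^{1/2})=O(e^{-|z-\gamma|/2})$. The entropy of a geometric law with ratio $e^{-z}$ is $O(\sum_{j\ge1}e^{-jz/2})$. With~\eqref{eq:sum} and~\eqref{eq:coercive}, we obtain the key inequality
\begin{equation}\label{eq:entropy}
\gamma\le S\lesssim(1+L/a)(1+1/b).
\end{equation}
If $b\ge1$, then $k\le\lambda\sum_{y\ne0}e^{-z(y)}\lesssim\lambda$. For large $k$ this forces $\gamma$ to be large, and~\eqref{eq:entropy} gives $b\le a\lesssim1$. So $b\le b_0$ in all cases.

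In the saturated case, \eqref{eq:entropy} now reads $\gamma\le S\lesssim N_1$, so that $h\lesssim N_1$. In the dilute case $h\le1$. Lemma~\ref{lem:first} therefore gives $k\lesssim1+N_1^2$, which also proves~\eqref{eq:H} in the wide case. In the narrow case, \eqref{eq:V} and~\eqref{eq:far} give
\[
1\le n_1-k+1\lesssim1/N_1+N_2 .
\]
For large $k$, it follows that $1\le n_1-k+1\lesssim N_2$. The remaining bounds are~\eqref{eq:excess}.
\end{proof}

\subsection{A local limit theorem}

\begin{theorem}[Local limit theorem]\label{thm:llt}
Consider a sequence of parameters satisfying~\eqref{eq:H} with $N_1\to\infty$, and put $\mathsf P(v)=\sqrt{(2\pi)^3\det\Gamma}\;\PP[Y=v]$.
\begin{enumerate}[(i)]
\item If $N_2\to\infty$, then $\mathsf P(v)=\exp\bigl(-\frac12\Gamma^{-1}(v-\EE Y)\bigr)+o(1)$, uniformly in $v\in\Z^3$ with $v_1\ge1$.
\item If $N_2$ is bounded, $\EE Y\in\Z^3$ and $j=\EE(X_1-K+1)\ge1$ is constant, then $\mathsf P(\EE Y)\to\vartheta(j)$. If in addition $h$ is bounded, then $\mathsf P(\EE Y+(0,0,1))\to\vartheta(j)$.
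\end{enumerate}
\end{theorem}

\begin{proof}
Since $\det\Gamma\lesssim J^2$, errors of size $o(1/J)$ in $\PP[Y=v]$ are negligible. Let $\mathfrak M=\{\xi\in\R^3/\Z^3:d(\xi)^2\le N_1\}$. We first show that, for $v_1\ge1$,
\begin{equation}\label{eq:major}
\PP[Y=v]=\int_{\mathfrak M}\chi(\xi)\,e^{-2i\pi\xi\cdot(v-\EE Y)}\,d\xi+o(1/J).
\end{equation}
In the saturated case $J\lesssim N_1^{5/2}$, so this follows from Fourier inversion, Lemma~\ref{lem:char} and~\eqref{eq:eta}.

In the dilute case $\eta\asymp1$, but $J$ may be arbitrarily large compared with $N_1$. For $i=1,2$, let $\mathcal E_i$ be the event that some edge has its direction in $\B_i$, and let $\mathcal E=\mathcal E_1\cap\mathcal E_2$. Then $\PP[\mathcal E^c]\le2e^{-cN_1}$. The event $\mathcal E^c$ is stable under deletion of an edge, so~\eqref{eq:delete} gives $\PP[Y=v,\mathcal E^c]\lesssim w_1e^{-cN_1}$. Let $Y^{(i)}=\sum_{x\in\B_i\cap\XX}Y_x$. The deletion argument also gives $\PP[Y^{(i)}=v',\mathcal E_i]\lesssim w_1$ for every $v'$. By Parseval's identity, the functions $\xi\mapsto\EE[e^{2i\pi\xi\cdot Y^{(i)}}\one_{\mathcal E_i}]$ have squared $L^2$ norm $O(w_1)$. Now
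\[
\PP[Y=v,\mathcal E]=\int_{\R^3/\Z^3}\EE\bigl[e^{2i\pi\xi\cdot(Y-v)}\one_{\mathcal E}\bigr]\,d\xi ,
\]
and the three blocks are independent. By Lemma~\ref{lem:char} and the Cauchy--Schwarz inequality, the complement of $\mathfrak M$ contributes $O(w_1e^{-cN_1})$. On $\mathfrak M$, which has volume $O(N_1^{3/2}/J)$, removing $\one_{\mathcal E}$ changes the integrand by at most $2e^{-cN_1}$. By~\eqref{eq:J}, all these errors are $o(1/J)$. This proves~\eqref{eq:major}.

\emph{Proof of (i).} If $m\in\Z^3\setminus\{0\}$, then either $|A|\ge1/b_0$, or $B_1,B_2$ are integers which are not both zero. Hence $q(m)\gtrsim N_2$, and the ellipsoid $\{q\le\rho\}$ with $\rho=N_2^{1/10}$ embeds in $\mathfrak M$. Replacing each $\xi\cdot Y_x$ by a Gaussian variable with the same mean and variance, we get from Lemma~\ref{lem:moments}
\[
\bigl|\chi(\xi)-e^{-2\pi^2\Gamma(\xi)}\bigr|\lesssim q(\xi)^{3/2}N_2^{-1/2}.
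\]
The integral of this bound over the ellipsoid is $O(N_2^{-1/5}/J)$. By Lemma~\ref{lem:char} and~\eqref{eq:eta}, the rest of $\mathfrak M$ and the tail of the Gaussian integral each contribute at most
\[
\int_{q>\rho}e^{-c\eta q(\xi)}\,d\xi\lesssim\eta^{-3/2}e^{-c\eta\rho/2}/J=o(1/J).
\]
The Gaussian integral over $\R^3$ gives the announced term.

\emph{Proof of (ii).} The parameters are eventually narrow, and $\eta\asymp1$. We have $b\le2/N_1\to0$, and $a\to\infty$ because $e^{-a}\le N_2/N_1$. Take the fundamental domain $|\xi_2|,|B_1|,|B_2|\le\frac12$. In it, $\mathfrak M=\{q\le N_1\}$ and $d^2=q$ on $\mathfrak M$. Put $\alpha=\sqrt{N_1}\,(A,B_1)$. In the variables $(\alpha,B_2)$, the sets $\mathfrak M$ exhaust $\R^2\times[-\frac12,\frac12]$, the volume element is $(b/N_1)\,d\alpha\,dB_2$, and $|\chi|\le e^{-c|\alpha|^2}$.

Fix $(\alpha,B_2)$. Let $G$ be the sum of $\ell$ over the edges with $y_1=1$, and let $V$ be the number of edges with $y_1=2$. The estimates in the narrow case of Lemma~\ref{lem:moments} give
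\[
\Var(\xi\cdot Y-G-B_2V)\lesssim N_2A^2+N_2e^{-a/2}+A^2+1/N_1\longrightarrow0 .
\]
They also give $\EE V\to j$, by~\eqref{eq:V}. Write $G-\EE G=\sum_xg_x$ and $V=\sum_xv_x$ according to the directions. The $v_x$ are Bernoulli variables with means at most $w_2\to0$, so $V$ is asymptotically Poisson with mean $j$. We have $\sum\EE|g_x|^3=O(N_1^{-1/2})$. Along a subsequence, $\Var G$ converges to a quadratic form $Q(\alpha)$, which is positive definite by Lemma~\ref{lem:char}. So $G-\EE G$ is asymptotically Gaussian.

The covariance of $e^{2i\pi g_x}$ and $e^{2i\pi B_2v_x}$, and that of $g_x$ and $v_x$, are both $O((\EE|g_x|^3)^{1/3}(\EE v_x)^{2/3})$. By H\"older's inequality, the sum of these bounds tends to $0$. Therefore
\[
\chi(\xi)\to e^{-2\pi^2Q(\alpha)}\exp\bigl(j(e^{2i\pi B_2}-1-2i\pi B_2)\bigr),\qquad\Gamma(\xi)\to Q(\alpha)+jB_2^2 .
\]
Hence $\det\Gamma\sim(N_1/b)^2j\det Q$, and dominated convergence in~\eqref{eq:major} yields
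\[
\PP[Y=\EE Y]\sim\frac b{N_1}\cdot\frac1{2\pi\sqrt{\det Q}}\cdot\frac{e^{-j}j^j}{j!}.
\]
This is the first claim. For the second, the integrand has the extra factor $e^{-2i\pi\xi_3}$, which tends to $e^{2i\pi B_2}$ when $h$ is bounded. The Poisson mass at $j$ is then replaced by the mass at $j-1$, and the two are equal.
\end{proof}

\section{Limit shape}\label{sec:shape}

For $\tau\in[0,\infty]$, let $X^\tau$ be the sum of the edges $y$ with $by_2\le\tau ay_1$, the vertical edge being included for $\tau=\infty$. The parabolic arc is parametrized by
\[
\mathcal P(\tau)=\Bigl(1-\frac1{(1+\tau)^2},\ \frac{\tau^2}{(1+\tau)^2}\Bigr).
\]
We first locate the mean of $X^\tau$, and then prove concentration around it.

\begin{lemma}\label{lem:mean}
Assume~\eqref{eq:H} and $t\ge3$. There is a number $\Lambda\gtrsim w_1L^3/(ab)$ such that, uniformly in $\tau$,
\[
(a\EE X_1^\tau,\ b\EE X_2^\tau)=\Lambda\bigl(\mathcal P(\tau)+O(t^{-1/2})\bigr).
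\]
\end{lemma}

\begin{proof}
Let $T_r$ be the sum of $(ax_1,bx_2)$ over the nonvertical $x\in\XX$ with $z(x)\le r$ and $bx_2\le\tau ax_1$. The integral of $y$ over $\{y\in\R_+^2:y_1+y_2\le r,\ y_2\le\tau y_1\}$ is $r^3\mathcal P(\tau)/6$. For $m\le r/a$, the sum of $y$ over the nonvertical points of the lattice $ma\Z\times mb\Z$ in this triangle equals the integral divided by $m^2ab$, up to $O(r^2/(mb))$. For $m>r/a$ the sum is empty. M\"obius inversion gives
\[
T_r=\frac{r^3\,\mathcal P(\tau)}{6\zeta(2)ab}+O\Bigl(\frac{r^{5/2}}{a^{1/2}b}\Bigr)\qquad(r>0).
\]
Here we used $\log(2+r/a)\lesssim(r/a)^{1/2}$ for $r\ge a$; the estimate is trivial for $r<a$.

We have $\EE\omega(x)=g(z(x))$, where $g(r)=\nu(r)/(1-e^{-r})$ is decreasing. So the nonvertical edges contribute $\int_0^\infty T_r\,(-g'(r))\,dr$. We integrate the main term and the error bound by parts. Since $g\ge w_1/2$ on $(0,L]$, the main term is $\Lambda\mathcal P(\tau)$ with
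\[
\Lambda=\frac1{2\zeta(2)ab}\int_0^\infty r^2g(r)\,dr\gtrsim\frac{w_1L^3}{ab}.
\]
Use $\nu(r)\le\min(1,e^{\gamma-r})$ if $\lambda\ge1$, and $\nu(r)\le\lambda/(e^r-1)$ otherwise. This gives $\int_0^\infty r^{3/2}g\lesssim w_1L^{5/2}$, so the error is $O(\Lambda(a/L)^{1/2})$. The vertical edge adds $bg(b)\lesssim w_1/b\lesssim\Lambda/t$.
\end{proof}

Define
\[
\psi(y)=\frac{y_1}t+\frac{by_2}{1+h},\qquad
D=\max_{i=1,2}\ \sup_\tau\frac{|X_i^\tau-\EE X_i^\tau|}{\EE X_i}.
\]

\begin{lemma}\label{lem:conc}
Assume~\eqref{eq:H}. Then
\begin{equation}\label{eq:scales}
\EE\sum_{\text{edges }y}e^{\psi(y)/6}\lesssim\kappa,\qquad\EE K\asymp\kappa,\qquad\EE X_1\asymp t\kappa,\qquad\EE X_2\asymp\frac{1+h}b\,\kappa,
\end{equation}
and $\PP[D>\eps]\le4e^{-c\eps^2\kappa}$ for $0<\eps\le1$.
\end{lemma}

\begin{proof}
Since $at\ge L_1/2$, we have $\psi(x)\le3z(x)$. For $x_1\ge1$ we also have $\psi(x)\le3+3(z(x)-L_1)_+$, while $\psi(0,1)\le b_0$. The first of these bounds gives
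\[
\EE\bigl[e^{\omega(x)\psi(x)/6}\bigm|\omega(x)>0\bigr]\le2e^{\psi(x)/6}.
\]
The exponential moment in~\eqref{eq:scales} now follows from Lemma~\ref{lem:first}, and it implies the three upper bounds.

If $t$ exceeds a large constant, Lemma~\ref{lem:mean} gives the lower bounds on $\EE X_1$ and $\EE X_2$. The lower bound on $\EE K$ then follows from $(\EE X_1)^2\le\EE K\cdot\EE\sum_{\text{edges}}y_1^2\lesssim t^2\kappa\,\EE K$. For bounded $t$, all three lower bounds come from the vectors $(1,x_2)$ with $bx_2\le h+1+b_0$, each of which is the direction of an edge with probability $\gtrsim w_1$.

For the concentration we use the martingale argument of~\cite{BE}. Let $U_x$ be either $\omega(x)x_1/t$ or $\omega(x)bx_2/(1+h)$. For $|s|\le1/12$,
\[
\sum_x\log\EE e^{s(U_x-\EE U_x)}\le\sum_x\EE\bigl[e^{sU_x}-1-sU_x\bigr]\lesssim s^2\kappa .
\]
Order the directions by slope and apply Doob's inequality with $s=\pm c\eps$, first to finite sets of directions and then in the limit.
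\end{proof}

Let $\PP_{n,k}$ be the uniform probability on $\Pi(n;k)$. Let $\mathrm{dist}$ be the Hausdorff distance between the parabolic arc and the line rescaled by $(y_1,y_2)\mapsto(y_1/n_1,y_2/n_2)$.

\begin{theorem}[Limit shape]\label{thm:shape}
For each $\eps\in(0,1)$ there is $k_0$ such that, whenever $k_0\le k\le M(n)$,
\[
\PP_{n,k}\Bigl[\mathrm{dist}>\eps+C\sqrt{k/\min(n_1,n_2)}\Bigr]\le e^{-c\eps^2k}.
\]
Along any sequence with $1\le k\le M(n)$, the distance tends to $0$ in probability if and only if $k\to\infty$ and $k=o(\min(n_1,n_2))$.
\end{theorem}

\begin{proof}
Calibrate the parameters at $(n,k-1)$, which is possible even if $k=M(n)$. We have $(1+h)/b\gtrsim t$: this follows from $b\le b_0$ if $t=2$, and from $h\ge2L/3$ otherwise. So~\eqref{eq:scales} gives
\[
\kappa\asymp k,\qquad t\asymp\min(n_1,n_2)/k .
\]
We claim that, for $k\ge k_0(\eps)$,
\begin{equation}\label{eq:D}
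\PP_{n,k}[D>\eps]\le e^{-c\eps^2k}.
\end{equation}
It is enough to check this along sequences with $k\to\infty$ for which $h$ either tends to infinity or is bounded. Recall that $\PP_{n,k}=\PP[\,\cdot\mid Y=(n,k)]$.

If $h\to\infty$, the parameters are saturated and $S\lesssim N_1=o(k)$ by Lemma~\ref{lem:calib}. Each line of $\Pi(n;k)$ has probability $e^{\gamma-S}\ge e^{-o(k)}$, so~\eqref{eq:D} follows from Lemma~\ref{lem:conc}.

If $h$ is bounded, we pass to a subsequence to which one part of Theorem~\ref{thm:llt} applies. When $N_2\to\infty$, Lemmas~\ref{lem:moments} and~\ref{lem:char} give
\[
\Gamma^{-1}((0,0,1))=\sup_{\xi\ne0}\frac{\xi_3^2}{\Gamma(\xi)}\lesssim\frac{(1+h)^2}{\eta N_2}\to0 .
\]
So in both cases $\PP[Y=(n,k)]\gtrsim1/J\gtrsim w_1k^{-5/2}$. Every line of $\Pi(n;k)$ has a nonvertical edge with $y_1/n_1+y_2/n_2\le2/(k-1)$, and deleting it changes $D$ by at most $\eps/2$. Hence
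\[
\PP[Y=(n,k),\ D>\eps]\lesssim w_1\,\PP[D>\eps/2].
\]
This follows from~\eqref{eq:delete} in the dilute case, and is trivial in the saturated case. Lemma~\ref{lem:conc} now gives~\eqref{eq:D}.

If the rescaled $X^\tau$ is within $s$ of $\mathcal P(\tau)$ for all $\tau$, then all rescaled edges have length $O(s)$, by continuity of $\mathcal P$. Thus $\mathrm{dist}\lesssim s$. The first assertion follows from~\eqref{eq:D} and Lemma~\ref{lem:mean}; for bounded $t$ it is trivial. It proves that the two conditions are sufficient.

Lines with a bounded number of edges cannot approach the arc, so $k\to\infty$ is necessary. Suppose finally that $k\to\infty$ and that $k/\min(n_1,n_2)$ is bounded below along a subsequence. Then $t$ is bounded. Let $H_\theta$ be the total horizontal length of the rescaled edges with slope greater than $\theta$. A nonvertical edge of this kind has $y_2>\theta n_2/n_1$, hence $\psi(y)\gtrsim\theta/t$. By~\eqref{eq:scales}, $\EE H_\theta\le Ce^{-c\theta/t}$. Fix $\theta$ so large that this is less than $\frac13(1+\theta)^{-2}$. By~\eqref{eq:D}, we have $H_\theta\le\frac12(1+\theta)^{-2}$ with $\PP_{n,k}$-probability tending to $1$. But if convex curves converge to the parabola, so do their slopes, and then $H_\theta\to(1+\theta)^{-2}$. So $\mathrm{dist}$ is bounded away from $0$ with probability tending to $1$.
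\end{proof}

\begin{remark}
By~\eqref{eq:D}, the line is close to a deterministic curve whenever $k\to\infty$, including in the cases where this curve is not the parabola.
\end{remark}

\section{Explicit formulas on the diagonal}\label{sec:diag}

From now on $n$ is an integer and the endpoint is $(n,n)$. Let $\varphi_*(m)$ be the number of $x\in\XX$ with $x_1+x_2=m$. It equals Euler's function $\varphi(m)$, except that $\varphi_*(1)=2$. Put
\[
f(z)=\log\Bigl(1+\frac\lambda{e^z-1}\Bigr),\qquad
U(\lambda)=\frac1{\zeta(2)}\int_0^\infty zf(z)\,dz=\frac{\zeta(3)-\Li_3(1-\lambda)}{\zeta(2)},
\]
and $U_i=(\lambda\partial_\lambda)^iU$. The functions introduced in~\cite{BE} are
\[
\cc(\lambda)=U_1U^{-2/3},\qquad\e(\lambda)=3U^{1/3}-\cc(\lambda)\log\lambda .
\]
The function $\cc$ is continuous, with limits $0$ at $0$ and $3\pi^{-2/3}$ at infinity. Finally, let
\[
R(\beta,\lambda)=\sum_{m\ge1}\varphi_*(m)f(\beta m)-\frac{U(\lambda)}{\beta^2}.
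\]

\begin{theorem}\label{thm:diag}
Let $n\to\infty$ and $k\ge1$.
\begin{enumerate}[(i)]
\item If $k=\cc(\lambda)n^{2/3}$ with $\lambda$ bounded above, then
\[
p(n;k)\sim\frac{\vartheta(k)^3\,U^{7/6}\,n^{-5/3}}{\sqrt{(2\pi)^3(3UU_2-2U_1^2)}}\exp\Bigl(\e(\lambda)n^{2/3}+R\bigl((U/n)^{1/3},\lambda\bigr)\Bigr),
\]
and the term $R$ is $O(n^{1/3})$. This covers the range $1\le k\le(3\pi^{-2/3}-\eps)n^{2/3}$ for every $\eps>0$.
\item If $k=o(\sqrt n)$, then
\[
p(n;k)\sim\frac1{k!}\binom{n-1}{k-1}^2\exp\Bigl(-\frac{3k^4}{\pi^2n^2}\log\frac nk\Bigr).
\]
\item If $\delta=M(n)-k$ satisfies $\delta=o(n^{2/3})$ and $\delta/(\log\log\log n)^2\to\infty$, then
\[
\log p(n;k)\sim2\pi^{2/3}n^{1/3}\sqrt\delta .
\]
\end{enumerate}
\end{theorem}

By (ii), formula \textbf{(c)} fails as soon as $k$ is of order $n^{1/2}(\log n)^{-1/4}$. The square root in (iii) is the one in Bethe's law for the level density of a degenerate Fermi gas~\cite{Be}.

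\subsection{Lines far from the maximum}

Take $a=b=\beta\to0$ and $\lambda\le\lambda_0$, and let constants depend on $\lambda_0$. Then $\log Z=U/\beta^2+R$. The integral defining $U$ shows that $U\asymp U_1\asymp\lambda$, and that
\begin{equation}\label{eq:U}
U,\ U_1,\ U_2=\lambda+O(\lambda^2\log(1/\lambda))\qquad(\lambda\to0).
\end{equation}
The next lemma adapts the Mellin analysis of~\cite{BE,BE2}.

\begin{lemma}\label{lem:R}
Uniformly in $\lambda\le\lambda_0$, the quantities $R$, $\beta\partial_\beta R$ and $\lambda\partial_\lambda R$ are $O(\lambda\log(2+1/\lambda)/\beta)$ and $o(\sqrt\lambda/\beta)$ as $\beta\to0$.
\end{lemma}

\begin{proof}
Let $f^*(s)=\int_0^\infty f(z)z^{s-1}dz$, and note that $\lambda\partial_\lambda f=\nu$. For $m\ge1$, both $(z\partial_z)^mf$ and $(z\partial_z)^m\nu$ are $O_m((1+z)^m\nu(z))$. Also $\nu(z)\lesssim\min(1,\lambda/z)e^{-z/2}$. Integrating by parts, we find that $f^*$ and $\lambda\partial_\lambda f^*$ are $O_m(|s|^{-m}\lambda\log(2+1/\lambda))$ for $1\le\Re s\le3$.

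The series $\sum\varphi_*(m)m^{-s}=1+\zeta(s-1)/\zeta(s)$ continues to this closed strip, with a single pole at $s=2$ and polynomial growth. This uses the classical bound $1/\zeta(s)=O(\log^7|\Im s|)$ for $\Re s\ge1$ and $|\Im s|\ge2$; see~\cite[Chapter~III]{Ti}. Mellin inversion and the residue theorem give
\[
R=\frac1{2i\pi}\int_{1-i\infty}^{1+i\infty}f^*(s)\Bigl(1+\frac{\zeta(s-1)}{\zeta(s)}\Bigr)\beta^{-s}\,ds ,
\]
and we may differentiate under the integral sign. This proves the first bound, and also the second when $\lambda\to0$. For $\lambda$ in a compact subset of $(0,\lambda_0]$, the second bound follows from the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}(i) and (ii)]
Suppose that $\lambda/\beta^2\to\infty$. Then $N_1=N_2\asymp\lambda/\beta^2$ and $\eta\asymp1$. By Lemma~\ref{lem:char}, the covariance matrix of $(\beta X_1,\beta X_2,K)$ is comparable to $\lambda/\beta^2$ times the identity. Its entries are, up to sign, sums over $y\in\beta\XX$ of the second derivatives of $f(a'y_1+b'y_2)$ with respect to $(a',b',\gamma)$ at $a'=b'=1$. After division by $\lambda$, these summands are continuous in $y\ne0$ and $\lambda\in[0,\lambda_0]$, and they are $O(e^{-z/2}/z)$ with $z=y_1+y_2$. Primitive vectors are equidistributed with density $1/\zeta(2)$, and $\int_{\R_+^2}f(a'y_1+b'y_2)\,dy=\zeta(2)U/(a'b')$. The matrix is therefore
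\[
\frac1{\beta^2}\begin{pmatrix}2U&U&U_1\\U&2U&U_1\\U_1&U_1&U_2\end{pmatrix}+o\Bigl(\frac\lambda{\beta^2}\Bigr),
\qquad\text{and}\qquad\det\Gamma\sim\frac{U(3UU_2-2U_1^2)}{\beta^{10}}.
\]
Suppose further that
\begin{equation}\label{eq:near}
\beta n=U/\beta^2+o(\sqrt\lambda/\beta),\qquad k=U_1/\beta^2+o(\sqrt\lambda/\beta).
\end{equation}
By symmetry, $\EE X_1=\EE X_2=U/\beta^3-\frac12\partial_\beta R$, and $\EE K=U_1/\beta^2+\lambda\partial_\lambda R$. Lemma~\ref{lem:R} shows that $\Gamma^{-1}((n,n,k)-\EE Y)\to0$. Theorem~\ref{thm:llt}(i) and~\eqref{eq:master} then give
\begin{equation}\label{eq:explicit}
p(n;k)\sim\frac{\beta^5\,Z\,e^{2\beta n}\lambda^{-k}}{\sqrt{(2\pi)^3U(3UU_2-2U_1^2)}}.
\end{equation}
The choice $\beta=(U/n)^{1/3}$ satisfies~\eqref{eq:near} with no error, and proves (i) when $k\to\infty$. For bounded $k$, \eqref{eq:U} and Lemma~\ref{lem:R} show that the right-hand side of (i) is equivalent to $k^2n^{2k-2}/k!^3$. Both (i) and (ii) then reduce to \textbf{(c)}.

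For (ii) with $k\to\infty$, take $\beta=k/n$ and $\lambda=k^3/n^2$. Then~\eqref{eq:near} holds by~\eqref{eq:U}, and $\lambda/\beta=k^2/n\to0$. With $g_m=1/(e^{\beta m}-1)$, we have $\sum\varphi_*(m)g_m^3=O(\beta^{-3})$ and
\[
\sum_m\varphi_*(m)g_m=\frac1{(1-e^{-\beta})^2}-1,\qquad
\sum_m\varphi_*(m)g_m^2=\frac{\log(1/\beta)}{\zeta(2)\beta^2}+O(\beta^{-2}).
\]
The last estimate comes from $\sum_{m\le x}\varphi(m)/m^2=(\log x)/\zeta(2)+O(1)$. Expanding the logarithms gives
\[
\log Z=k-\frac{3k^4}{\pi^2n^2}\log\frac nk+o(1).
\]
We conclude by~\eqref{eq:explicit}, Stirling's formula, and $\binom{n-1}{k-1}\sim n^{k-1}/(k-1)!$.
\end{proof}

\subsection{Lines close to the maximum}

The triple logarithm comes from the following fact, which goes back to Erd\H os~\cite{Er}; see also~\cite{BLS}.

\begin{lemma}\label{lem:erdos}
If $x\to\infty$, $w\le x$ and $w/\log\log\log x\to\infty$, then $\sum_{x<m\le x+w}\varphi(m)/m\sim w/\zeta(2)$.
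\end{lemma}

\begin{proof}
For a fixed integer $y$, the function $\prod_{p\mid m,\,p\le y}(1-1/p)$ is periodic in $m$, with mean $\prod_{p\le y}(1-p^{-2})$. It differs from $\varphi(m)/m$ by at most $\sum_{p\mid m,\,p>y}1/p$. Summed over $m$, this error is at most $w/y+\sum_{p\mid Q}1/p$, where $Q\le(2x)^{w+1}$ is the product of the integers in the interval. Now $\sum_{p\mid Q}1/p\le\log\log\log Q+O(1)=o(w)$. It remains to let $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}(iii)]
At the minimum of $F$, the entries of $\Gamma$ are $O(n^2)$ by Lemma~\ref{lem:conc}, and $\det\Gamma\gtrsim\eta^3J^2\gtrsim1$. So $\log p(n;k)=S+O(\log n)$ by Theorem~\ref{thm:count}. By symmetry, the minimum lies on the plane $a=b=\beta$.

For $\mu>0$, put $\Psi(\mu)=2n+\sum_m\varphi_*(m)(\mu-m)_+$. A line with endpoint $(n,n)$ and $K$ edges satisfies $2n-\mu K\ge-\sum_m\varphi_*(m)(\mu-m)_+$. Hence $\Psi(\mu)/\mu\ge M(n)$.

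Let $\mu_0$ be the largest integer with $\sum_{m<\mu_0}m\varphi_*(m)\le2n$, so that $\mu_0\sim(\pi^2n)^{1/3}$. Take as edges all $x\in\XX$ with $x_1+x_2<\mu_0$. Add as many symmetric pairs with $x_1+x_2=\mu_0$ as will fit, and lengthen the edge $(1,1)$ to reach $(n,n)$. This line shows that $\Psi(\mu_0)/\mu_0\le M(n)+2$.

Write $\gamma=\beta\mu$. Since $0\le f(z)-\log(1+\lambda e^{-z})\le-\log(1-e^{-z})$, we have
\[
F=\sum_m\varphi_*(m)\log\bigl(1+e^{-\beta|m-\mu|}\bigr)+O(\beta^{-2})+\beta\mu\Bigl(\frac{\Psi(\mu)}\mu-k\Bigr).
\]
Fix $\eps<1/10$, and consider the region $\frac12\le\beta\sqrt\delta\le2$, $|\mu/\mu_0-1|\le\eps$. It is a convex quadrilateral in the $(\beta,\gamma)$ plane, and $1/\beta=o(\mu)$ on it. Apply Lemma~\ref{lem:erdos} on intervals whose length is a small multiple of $\sqrt\delta$, and bound the tails using $\varphi(m)\le m$. As $\int_\R\log(1+e^{-|z|})\,dz=\zeta(2)$, the sum is equivalent to $\mu/\beta$, uniformly in the region. Hence
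\[
F\ge(1+o(1))\,\mu\,(\beta^{-1}+\beta\delta)\ge(2+o(1))(1-\eps)\mu_0\sqrt\delta
\]
throughout the region, while $F\sim2\mu_0\sqrt\delta$ at the point $\beta=\delta^{-1/2}$, $\mu=\mu_0$.

On the two sides where $\beta$ is extremal, $F\ge(\frac52+o(1))(1-\eps)\mu_0\sqrt\delta$. On the other two sides we use $\Psi(\mu)/\mu\sim2n/\mu+\mu^2/\pi^2$ and $k\sim3\mu_0^2/\pi^2$. They give $F\ge c_\eps\mu_0^3/\sqrt\delta$, which is much larger than $\mu_0\sqrt\delta$. By convexity, the minimum of $F$ lies inside the region. Letting $\eps\to0$, we obtain $S\sim2\mu_0\sqrt\delta$.
\end{proof}

\end{document}
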